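\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{The $(1,0,0)$-colorability of planar graphs\\ without cycles of length 4 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small We prove that every planar graph without cycles of length 4 and 5 has a vertex partition into a forest and a graph of maximum degree at most 1. Hence these graphs are $(1,0,0)$-colorable. This answers a question of Jin, Kang, Liu and Wang, and it is best possible because Steinberg's conjecture is false.
\end{abstract}

\section{Introduction}

Steinberg's conjecture of 1976 (see \cite{Steinberg}) asserted that three colors suffice for every planar graph with no 4-cycle and no 5-cycle. It was approached in two ways. The first, proposed by Erd\H{o}s, is to exclude further cycle lengths. Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS} showed that excluding the lengths 4 to 7 is enough. Several sets of three lengths are also enough, such as $\{4,6,9\}$, by a theorem of Kang, Jin and Wang \cite{KJW}.

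The second way keeps Steinberg's class of graphs and weakens the coloring. A graph is \emph{$(d_1,d_2,d_3)$-colorable} if its vertices can be split into three sets, the $i$-th of which induces a graph of maximum degree at most $d_i$. Planar graphs without 4- and 5-cycles were shown to be $(4,0,0)$- and $(2,1,0)$-colorable by Chang, Havet, Montassier and Raspaud \cite{CHMR}. Later they were shown to be $(3,0,0)$-colorable \cite{HY}, $(1,1,0)$-colorable \cite{HY,XMW} and, by Chen, Wang, Liu and Xu \cite{CWLX}, $(2,0,0)$-colorable.

Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS} then disproved the conjecture. This left one case of each relaxation. It is unknown whether excluding the lengths 4, 5 and 6 is enough (see \cite{JKZ}), and we do not decide this. The other case was posed by Jin, Kang, Liu and Wang \cite{JKLW}, who solved its analogue for graphs without 4- and 6-cycles.

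\begin{problem}\label{prob}
Does every planar graph without 4- and 5-cycles have a $(1,0,0)$-coloring?
\end{problem}

We give a positive answer in a stronger form. A partition $(A,B)$ of the vertices of a graph is \emph{good} if $A$ induces a graph of maximum degree at most 1 and $B$ induces a forest.

\begin{theorem}\label{main}
Every planar graph without cycles of length 4 and 5 has a good partition. In particular, it is $(1,0,0)$-colorable.
\end{theorem}

Together with \cite{CHKLS}, this shows that all planar graphs without 4- and 5-cycles are $(d_1,d_2,d_3)$-colorable if and only if $d_1+d_2+d_3\ge1$. Other partitions of these and related graphs into two forests were found in \cite{CCP,SN}. Planarity is needed only for a count of edges.

\begin{theorem}\label{density}
Let $G$ be a graph without 4-cycles. Suppose that $6n+3t-4e\ge7$ for every subgraph with $n$ vertices, $t$ triangles and $e\ge1$ edges. Then $G$ has a good partition.
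\end{theorem}

To deduce Theorem \ref{main}, let $H$ be a smallest plane graph without 4- and 5-cycles that has an edge and violates this inequality. Then $H$ is connected, is not a triangle, and has minimum degree at least 2. So at most $t$ of its $f$ faces have length 3, and the others have length at least 6. Thus $2e\ge6f-3t$, and Euler's formula gives $6n+3t-4e\ge12$, a contradiction.

We use the potential method of Borodin and Kostochka \cite{BK} and Kostochka and Yancey \cite{KY}. The use of precolored vertices and gadgets in partitions involving a forest follows Cranston and Yancey \cite{CY}. Our potential rewards triangles. In addition, when a subgraph has been partitioned, each tree of its forest is contracted to a new kind of vertex, which keeps a positive potential. The induction therefore runs over the following objects.

A \emph{web} is a nonempty union of triangles in which each vertex lies in at most two of these triangles, and at most two vertices lie in only one. Let $\mathcal G$ be the class of simple graphs containing neither a 4-cycle nor a web. It is closed under taking subgraphs and adding vertices of degree 1. In a graph of $\mathcal G$, distinct triangles are edge-disjoint.

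A \emph{network} is a loopless multigraph $G$ with the following data.
\begin{itemize}
\item Its vertices are divided into a set $O$ of \emph{ordinary} vertices with $G[O]\in\mathcal G$, and an independent set of \emph{nodes}.
\item A family of edge-disjoint 3-cycles is given, which includes all 3-cycles of $G[O]$. Only the members of this family are called \emph{triangles}.
\end{itemize}
In a good partition of a network, all nodes must belong to $B$, and two parallel edges count as a cycle. A network is \emph{critical} if it has no isolated node and no good partition, while the deletion of any ordinary vertex leaves a network with a good partition.

A \emph{diamond} $(y,p,q,a)$ consists of a triangle $ypq$ of ordinary vertices and a node $a$ adjacent to $p$ and $q$. It is \emph{pendant} if $p$ and $q$ have degree 3 and $a$ has degree 2. The \emph{potential} $\rho(G)$ is the sum of the following terms:
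\begin{center}
\begin{tabular}{lrlr}
each ordinary vertex & $6$\qquad\qquad & each node & $2$\\
each edge of $G[O]$ & $-4$\qquad\qquad & each edge at a node & $-3$\\
each triangle of $G[O]$ & $3$\qquad\qquad & each triangle with a node & $2$\\
 & & each node that lies in a diamond & $-1$
\end{tabular}
\end{center}

\begin{theorem}\label{network}
Every critical network $G$ satisfies $\rho(G)\le-2$. If $G$ has a diamond that is not pendant, then $\rho(G)\le-3$.
\end{theorem}

This implies Theorem \ref{density}. A web in a graph without 4-cycles has $6n+3t-4e\le6$, so the graph in Theorem \ref{density} belongs to $\mathcal G$. A minimal induced subgraph with no good partition would be a critical network without nodes and with potential at least 7.

We end the section with notation. Let $d(v)$ be the degree of $v$ and $t(v)$ the number of triangles containing $v$. Put
\[
ch(v)=6-2d(v)+t(v)\ \text{ if $v$ is ordinary},\qquad ch(v)=2-d(v)\ \text{ if $v$ is a node}.
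\]
Then $\rho(G)$ equals $\sum_v ch(v)$ minus the number of nodes in diamonds. For a vertex set $R$ we write $\rho(R)=\rho(G[R])$.

A \emph{$k$-vertex} is an ordinary vertex of degree $k$, and a \emph{bowtie vertex} is a 4-vertex in two triangles. A vertex is \emph{big} if it is ordinary of degree at least 4, or a node of degree at least 3. A \emph{port} at $v$ is a triangle containing $v$, or an edge at $v$ that is in no triangle. There are $\pi(v)=d(v)-t(v)$ of them. A port at $v$ lies \emph{inside} a set if its vertices other than $v$ belong to that set.

An ordinary vertex is \emph{anchored} if it has at least two edges to the same node. It belongs to $A$ in every good partition. To \emph{guard} an ordinary vertex $y$ is to add a new ordinary neighbor of $y$ that is joined by two edges to a new node. This lowers the potential by 2. If a guarded vertex belongs to $A$, then none of its old neighbors does.

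\section{Proof of Theorem \ref{network}}

Write $\mu(G)=|O|+|E(G[O])|$. Assume that the theorem has a counterexample $G$. Choose it with $\mu(G)$ minimum and, subject to this, with as few nodes as possible. Let $V=V(G)$.

\subsection{Obstructions to extending a partition}

\begin{lemma}\label{basic}
Every proper induced subnetwork of $G$ has a good partition. Ordinary vertices have degree at least 3, and nodes have degree at least 2.
\end{lemma}

\begin{proof}
If $G-a$ has no good partition for some node $a$, then $G-a$ is critical, and $\rho(G)\le\rho(G-a)-1\le-3$. This proves the first statement. A vertex with at most one edge to $B$ can be added to $B$, and an ordinary vertex with no neighbor in $A$ can be added to $A$. This gives the degree bounds.
\end{proof}

Let $G'$ be a network with $\mu(G')\le\mu(G)$; usually $G'=G$. Let $R\subseteq V(G')$ contain an ordinary vertex, and let $(A,B)$ be a good partition of $G'[R]$. A set $C$ disjoint from $R$ is \emph{extendable} if $(A,B)$ extends to a good partition of $G'[R\cup C]$ that puts every vertex of $C$ adjacent to $A$ into the forest. An \emph{obstruction} is a minimal set that is not extendable.

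Fix an obstruction $C$ and put $\Delta=\rho(R)-\rho(R\cup C)$. In the following discussion, degrees and ports refer to $G'[R\cup C]$. By minimality, every vertex of $C$ has at least two edges that do not go to $A$.

A vertex of $C$ is \emph{fixed} if it is a node or has a neighbor in $A$. Let $X$ be the set of the other vertices of $C$. A \emph{root} is a component of $G'[B]$ that has a neighbor in $C$. Let $J$ be the multigraph formed by the fixed vertices and the roots, each root being contracted to one vertex.

We call $C$ \emph{cyclic} if $J$ has a cycle, and \emph{acyclic} otherwise. In the cyclic case, minimality shows that every cycle of $J$ passes through all of $C$. Then $X=\emptyset$ and $J$ is connected.

Give each port at a fixed vertex $f$ the value
\begin{itemize}
\item $5$ if it is a triangle with two vertices in $A$;
\item $4$ if it is an edge to $A$;
\item $\frac72$ if it is a triangle with one vertex in $A$ and two in $C$;
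\item $3$ if it is a triangle with one vertex in $A$ and one in $B$;
\item $1$ otherwise.
\end{itemize}
Let $\sigma(f)$ be the total of these values, minus 4 if $f$ is ordinary and minus $\pi(f)$ if $f$ is a node. An ordinary fixed vertex has at least two ports, so $\sigma\ge0$. It has $\sigma=0$ only if it has exactly two ports, of values 3 and 1. We then call it an \emph{apex}. Every apex is adjacent to a root. A node adjacent to $A$ has $\sigma\ge2$.

The \emph{gain} $g(K)$ of a component $K$ of $J$ is the sum of
\begin{itemize}
\item 2 for each root in $K$;
\item 1 for each port inside $C$ at an ordinary vertex of these roots;
\item $\sigma(f)$ for each fixed vertex $f$ of $K$.
\end{itemize}
It is an integer. We call $K$ \emph{active} if it contains a root or a neighbor of $A$. Otherwise $K$ is a single node with no neighbor in $R$. An active component has $g(K)\ge1$, and the list of values shows the following.
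\begin{itemize}
\item[$(\ast)$] If $g(K)=1$, then $K$ has no root. Its ordinary vertices are either a single 3-vertex that lies in a triangle and whose third edge goes to $A$, or two vertices with two ports each that form a triangle with a vertex of $A$.
\end{itemize}

For acyclic $C$ we build a network $G^*$ whose set of ordinary vertices is $X$. Contract each component $K$ of $J$ to a node, and keep the triangles with at least two vertices in $X$. For each triangle with exactly one vertex $u$ in $X$, redirect its two edges at $u$ to a new node of degree 2. Let $j(K)$ count the triangles of this kind whose other vertices belong to $K$. Finally, discard isolated nodes.

By minimality, every component has an edge to $X$. We call an active component $K$ \emph{degenerate} if it has exactly two edges to $X$ and either $j(K)=1$ (\emph{type I}) or its node lies in a pendant diamond of $G^*$ (\emph{type II}). Put $\varepsilon(K)=1$ if $K$ is degenerate, or if $j(K)=0$ and its node lies in a diamond of $G^*$. Otherwise put $\varepsilon(K)=0$.

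\begin{lemma}\label{obs}
With this notation, the following hold.
\begin{enumerate}[(1)]
\item If $C$ is cyclic, then $\Delta\ge g(J)+2(|E(J)|-|V(J)|)$.
\item If $C$ is acyclic, then $\rho(G^*)\le-2$ and
\[
\Delta\ge2+\sum_{K\text{ active}}\bigl(g(K)-\varepsilon(K)\bigr).
\]
For any one component $K$ that is not degenerate, $\varepsilon(K)$ may be replaced by 0. These bounds on $\Delta$ remain true if, in $\rho(R\cup C)$, the term $-1$ is omitted for the nodes of $C$ in active components.
\item $\Delta\ge2$.
\item Let $K$ be degenerate with $g(K)=1$. If $K$ has type I, it consists of a 3-vertex and a node of degree 2 that lie in a common triangle. If $K$ has type II, its ordinary vertices are two 3-vertices that form a triangle with a vertex of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in X$ put $c(u)=ch(u)$. For a fixed vertex $f$ put $c(f)=2-d(f)+\alpha(f)$, where $\alpha(f)$ counts its edges to $A$. For a root, let $c$ be 2 minus the number of its edges to $C$. Let $\Sigma$ be the sum of all these numbers.

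We compare the sums of $ch$ over $G'[R\cup C]$ and over $G'[R]$. For a fixed vertex, $c(f)-ch(f)$ equals $\pi(f)-4+\alpha(f)$ if $f$ is ordinary, and $\alpha(f)$ if $f$ is a node. When $C$ is added, a vertex of $A$ loses 2 for each edge port into $C$, loses 3 for each triangle with two vertices in $C$, and loses 1 for each triangle with one vertex in $C$. Sharing these losses equally among the vertices of $C$ in the port gives the values listed above. A root loses 1 for each edge to $C$, and a further 1 for each port inside $C$ at one of its ordinary vertices. Hence the sum of $ch$ changes by exactly
\[
\Sigma-\sum_K g(K).
\]

(1) Here $\Sigma=2(|V(J)|-|E(J)|)$.

(2) A good partition of $G^*$ would make $C$ extendable. For $u\in X$, an extension to $C-u$ gives a good partition of $G^*-u$. So $G^*$ is critical, and $\mu(G^*)<\mu(G)$ because $R$ contains an ordinary vertex. Thus Theorem \ref{network} holds for $G^*$.

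Contracting the trees $K$ does not change $\Sigma$. Each redirection removes a triangle at $u$ and two edges at the node of $K$, so it adds 1. Discarding an isolated node subtracts 2. An inactive node that lies in a diamond of $G^*$ also lies in a diamond of $G'[R\cup C]$. Therefore
\[
\Delta\ge-\rho(G^*)+\sum_{K\text{ active}}\bigl(g(K)+j(K)-\eta(K)\bigr),
\]
where $\eta(K)$ is 2 if the node of $K$ was discarded, 1 if it lies in a diamond, and 0 otherwise. In all cases $j(K)-\eta(K)\ge-\varepsilon(K)$. If $\varepsilon(K)=1$ and $K$ is not degenerate, then its diamond is not pendant, so $\rho(G^*)\le-3$.

(3) Only the cyclic case with $g(J)=1$ remains. Since nodes are independent, $(\ast)$ shows that $J$ consists of a node and two ordinary vertices that form a triangle with a vertex of $A$. This node lies in a diamond, which adds 1 to $\Delta$.

(4) Use $(\ast)$. In its first case, the triangle at the ordinary vertex already gives two edges from $K$ to $X$. If both other vertices of this triangle are in $X$, then the edge between them is in no triangle of $G^*[X]$, so $K$ is not degenerate. Hence one of them is a node, and this node has no other edge. In the second case, each of the two vertices has a port leading to $X$. Neither port is a triangle, since $K$ has only two edges to $X$.
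\end{proof}

\subsection{Structural properties of the minimal counterexample}

\begin{lemma}\label{gap}
Let $R\ne V$ contain an ordinary vertex, and put $W=V\setminus R$. Then $\rho(G)\le\rho(R)-2$. If $\rho(G)\ge\rho(R)-3$, then for every good partition $(A,B)$ of $G[R]$:
\begin{enumerate}[(1)]
\item $W$ is an obstruction;
\item at most two edges join $B$ to $W$;
\item no ordinary vertex of $B$ lies in a triangle whose other two vertices are in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every good partition of $G[R]$ has an obstruction in $W$. Adding obstructions one after another and using Lemma \ref{obs}(3), we get the inequality and (1). So now $C=W$ and $\Delta\le3$.

By Lemma \ref{obs}, two roots would give $\Delta\ge4$. Suppose that a single root has at least three edges to $W$. If $W$ is cyclic, then $|E(J)|>|V(J)|$. If $W$ is acyclic, then the component of the root has at least three edges to $X$, so it is not degenerate. In both cases $\Delta\ge4$. This proves (2).

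A triangle as in (3) gives a component with gain at least 3, so $W$ is cyclic. One of its two vertices in $W$ is ordinary, and by (2) this vertex is not an apex. Hence $g(J)\ge4$, a contradiction.
\end{proof}

\begin{lemma}\label{guard}
Let $yvv'$ be a triangle in which $v$ and $v'$ are 3-vertices, and let the third edge at $v$ be $vz$. Obtain $G'$ from $G-\{v,v'\}$ by guarding those of $y$ and $z$ that are ordinary. Then $\mu(G')<\mu(G)$, and $G'$ has no good partition.
\end{lemma}

\begin{proof}
The first statement is clear. Let $v'z'$ be the third edge at $v'$. A good partition $(A,B)$ of $G'$ would give one of $G$ as follows.

Suppose that $y\in A$. Put $v'$ in $B$. Put $v$ in $A$ if $z,z'\in B$, and in $B$ otherwise.

Suppose that $y\in B$. If $z'\in A$, put $v$ in $A$ and $v'$ in $B$. If $z'\in B$, put $v'$ in $A$, and put $v$ in the class that does not contain $z$.
\end{proof}

\begin{lemma}\label{diamond}
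$G$ has no diamond. Consequently $\rho(G)\ge-1$.
\end{lemma}

\begin{proof}
Let $(y,p,q,a)$ be a diamond, chosen not pendant if possible. We show that $G$ satisfies Theorem \ref{network}.

\emph{Case 1: $d(p)=d(q)=3$.} Apply Lemma \ref{guard} with $(v,v',z)=(p,q,a)$. A critical subnetwork of $G'$ must contain the guard of $y$. It yields a set $R\ni y$ with $p,q\notin R$ and $\rho(R)\le0$. Let $Z=R\cup\{p,q,a\}$. If $a\in R$, then $\rho(Z)\le-3$. Otherwise $\rho(Z)\le-2$, and a third edge at $a$ either lowers $\rho(Z)$ further or shows that $Z\ne V$. By Lemma \ref{gap}, $\rho(G)\le-2$, and $\rho(G)\le-3$ unless the diamond is pendant.

\emph{Case 2: $d(p)\ge4$.} Here $\rho(G)\ge-2$. Obtain $G_1$ by deleting the edges $yp,yq$ and adding an edge $ya$ that is in no triangle. A good partition of $G_1$ with $y\in B$ is also good in $G$, because at most one of $p,q$ is in $B$ and that vertex is adjacent to $a$. So in $G_1$ there is an obstruction $C$ for $R=B=\{y\}$.

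Let $\rho_1$ be the potential of $G_1[C\cup\{y\}]$, ignoring a possible term $-1$ for $a$. Let $k$ be the number of ports at $y$ in this network. The vertex $y$ has at least two edges there, so $k\ge1$, and $k\ge2$ if $a\in C$. If $C$ is cyclic, then it is a single node and $\rho_1\le2$. Otherwise there is one active component $K$. By Lemma \ref{obs}(2), $\rho_1\le3-k$, and $\rho_1\le2-k$ if $K$ is not degenerate.

Let $Z=C\cup\{y,p,q,a\}$ and $m=|C\cap\{p,q\}|$. Direct counting shows that $\rho(Z)-\rho_1$ is at most the entry in the following table.
\[
\begin{array}{c|ccc}
 & m=0 & m=1 & m=2\\ \hline
a\notin C & -2 & -8 & -10\\
a\in C & -1 & -4 & -3
\end{array}
\]
If $a\in C$ and $m=2$, then $K$ has at least three edges to $X$ and is not degenerate. Hence $m\ge1$ gives $\rho(Z)\le-3$, which is impossible. So $m=0$.

Let $\beta$ be the resulting upper bound for $\rho(Z)$. Then $\beta\le0$, except that $\beta=1$ when $C=\{a\}$; in that case $ya\in E(G)$. If $\beta=0$ and $a\in C$, then $k=2$ and $K$ is degenerate. In that case $K$ has type II, and $y$ has only one edge in $G[Z]$ besides $yp$ and $yq$.

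Call an edge of $G[Z]$ \emph{extra} if it is not counted in the table. Such an edge is incident with $p$ or $q$, or with $a$ when $a\notin C$. If there are extra edges, then $\rho(Z)\le\beta-2$. Equality requires that the only extra edge is, up to symmetry, an edge $ps$ in a triangle $psa$, and that $a\in C$.

Suppose that $Z=V$. Then $p$ has an extra edge. If $C=\{a\}$, then $y,p,q$ are all anchored, since otherwise $G$ has a good partition; this gives $\rho(G)<-3$. So $\beta=0$ and we are in the case of equality. The pendant diamond at the node of $K$ has a triangle $y'p's$, with $p'$ and $s$ adjacent to $K$. There is no 4-cycle $ypsp'$, so $y$ is joined to $p'$ through a node $a'$ of degree 2. Take a good partition of $G-\{y,p,q,a,a',p',s\}$. Put $y,p$ in $A$, put $q,s,a,a'$ in $B$, and put $p'$ in the class that does not contain $y'$. This partition is good, a contradiction.

Hence $W=V\setminus Z\ne\emptyset$, and $\rho(Z)\ge0$ by Lemma \ref{gap}. So there are no extra edges, $p$ has a neighbor in $W$, and Lemma \ref{gap}(1)--(3) apply to $Z$.

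Suppose that $C\ne\{a\}$, so that $\rho(Z)=0$. Then $G[Z]$ has a good partition with $p\in B$. Indeed, $p$ and $q$ are interchangeable in $G[Z]$, so assume that both are in $A$. Then $y\in B$, and we move $p$ to $B$. If this creates a cycle, then $a\in C$ and the third neighbor of $y$ is in $B$, so we can also move $y$ to $A$. For this partition $W$ is an obstruction with $\Delta\le2$ and with a root. Thus $W$ is cyclic and $g(J)=2$. So $p$ has no port inside $W$, and it lies in a triangle $psa$ with $s\in W$. By Lemma \ref{gap}(2), $s$ is not an apex. Hence $g(J)\ge3$, a contradiction.

Finally, suppose that $C=\{a\}$. Now $G[Z]$ is a $K_4$, and any one of $y,p,q$ can be put in $B$ with the other two in $A$. By symmetry and Case 1, we may assume that both $p$ and $q$ have neighbors in $W$. Suppose that $p$ has a port inside $W$, and take $p\in B$. Since $\Delta\le3$, the set $W$ is cyclic and all its vertices have $\sigma=0$. An apex adjacent to $p$ would create a 4-cycle with $y,p,q$, so the port is an edge to a node $f$. Taking $q\in B$ instead, we have a root and $\sigma(f)\ge3$, so $\Delta\ge4$. Thus $p$ has no port inside $W$, and neither does $q$. Each of them therefore lies in a triangle with $a$ and a vertex of $W$. Taking $p\in B$ contradicts Lemma \ref{gap}(2).
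\end{proof}

From now on, a proper subset $R$ of $V$ that contains an ordinary vertex has $\rho(R)\ge1$. If $\rho(R)\le2$, then Lemma \ref{gap}(1)--(3) apply to $R$.

\begin{lemma}\label{tri}
\begin{enumerate}[(1)]
\item No triangle contains two 3-vertices.
\item There is no triangle $axy$ in which $a$ is a node of degree 2 and either $d(x)=3$ or $d(x)=d(y)=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a critical subnetwork of the network $G'$ of Lemma \ref{guard}, and let $R$ be its set of old vertices. It contains at least one guard. With one guard we get $\rho(R)\le0$. With two guards we get $\rho(R)\le2$ and $\rho(R\cup\{v\})\le0$. Neither set contains $v'$, a contradiction.

(2) Delete $a$ and $x$, and anchor $y$ by a new node. Suppose that the result has a good partition, so $y\in A$. Put $a$ in $B$. If at most one of the other edges at $x$ goes to $B$, put $x$ in $B$. Otherwise $d(x)=d(y)=4$. Then put $x$ in $A$, and move $y$ to $B$ if it has another neighbor in $A$. In each case we obtain a good partition of $G$.

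So the new network has a critical subnetwork, and this contains the new node. We get a set $R\ni y$ with $a,x\notin R$ and $\rho(R)\le2$, such that $y\in B$ in every good partition of $G[R]$. This contradicts Lemma \ref{gap}(3).
\end{proof}

\begin{lemma}\label{big}
If $R$ contains an ordinary vertex and $V\setminus R$ contains a big vertex $f$, then $\rho(R)\ge2$.
\end{lemma}

\begin{proof}
Otherwise $W=V\setminus R$ is an obstruction with $\Delta=2$. If it is acyclic, then it has an active component by Lemma \ref{basic}, and every active component is degenerate with gain 1. Lemmas \ref{obs}(4) and \ref{tri} exclude this. So $J$ has exactly one cycle, and $g(J)\le2$.

Suppose that a root lies off the cycle. Then it has only one edge to $W$, and every ordinary vertex of $W$ is an apex. So the cycle consists of one apex joined twice to a node. But then the apex has three ports.

Hence all edges at $f$ off the cycle go to $A$, and $\sigma(f)\ge2$. It follows that there is no root and that all other vertices of $W$ are nodes with $\sigma=0$. Then $f$ is ordinary and is joined twice to one such node. This gives $\sigma(f)\ge3$, a contradiction.
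\end{proof}

\begin{lemma}\label{single}
Let $C$ be an acyclic obstruction in a subnetwork of $G$ that contains $G[C]$. If $C$ has exactly one active component $K$, then $K$ is not degenerate.
\end{lemma}

\begin{proof}
Let $K$ have type I, and let $u$ be its neighbor in $X$. Deleting the new node at $u$ from $G^*$ leaves an induced subnetwork $G[R']$ with $\rho(R')\le2$. Every good partition of $G[R']$ has $u\in B$. This contradicts Lemma \ref{gap}(3).

Let $K$ have type II. Delete from $G^*$ the node of $K$ and its two neighbors. What remains is a proper induced subnetwork of $G$ that has an ordinary vertex and potential at most 0, a contradiction.
\end{proof}

\begin{lemma}\label{anchor}
Let $p$ be anchored by a node $a$. Then no 3-vertex is adjacent to $p$. Suppose moreover that some ordinary neighbor of $p$ is adjacent to a 3-vertex $v\neq p$. Then $d(a)=2$, $d(p)=4$, and $p$ forms a triangle with two bowtie vertices.
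\end{lemma}

\begin{proof}
Let $R=\{p,a\}$ and $A=\{p\}$. Since $1\le\rho(R)\le2$, exactly two edges join $p$ to $a$, and $W=V\setminus R$ is an obstruction with $\Delta\le3$. Suppose that a 3-vertex $f$ is adjacent to $p$. Extend the partition to $W-f$. Put $f$ in $A$ if its other two edges go to $B$, and in $B$ otherwise. This is a good partition of $G$, a contradiction.

In the second statement, $v\in X$, so $W$ is acyclic. Let $K$ be a component with $g(K)=1$. By $(\ast)$ and the first statement, its ordinary vertices are two bowtie vertices that form a triangle with $p$. By Lemma \ref{obs}(4), $K$ is not degenerate. If $K$ contains a node, then $j(K)\ge1$. If it does not, then a diamond at the node of $K$ would give a 4-cycle in $G[O]$. In both cases $\varepsilon(K)=0$.

So every active component contributes at least 1 to the sum in Lemma \ref{obs}(2). Hence there is only one. It is not degenerate by Lemma \ref{single}, so its gain is 1. The lemma follows.
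\end{proof}

\begin{lemma}\label{port}
Let $yvx$ be a triangle in which $y$ is ordinary, $v$ is a 3-vertex and $x$ is big. If $y\in R$ and $v,x\notin R$, then $\rho(R)\ge4$.
\end{lemma}

\begin{proof}
We first show that $G[R]$ has a good partition with $y\in B$. Otherwise $R-y$ contains an obstruction $C$ for the partition of $\{y\}$ with $y\in B$. By Lemma \ref{anchor}, $y$ is not anchored, so $C$ is acyclic. Its only active component has gain at least 3 and is not degenerate. Thus $\rho(C\cup\{y\})\le6-5=1$, contrary to Lemma \ref{big}.

Fix such a partition, and suppose that $\rho(R)\le3$. Let $C$ be an obstruction and put $W=V\setminus R$. If $C\ne W$, then $\rho(R\cup C)\le1$, so $x\in C$ by Lemma \ref{big}. Then $y$ has a port inside $C$. This gives $\Delta\ge3$ and $\rho(R\cup C)\le0$, a contradiction.

So $C=W$ and $\Delta\le4$. The component $K$ of $J$ that contains $y$ has $g(K)\ge3$. If $v$ is fixed, then $\sigma(v)\ge1$.

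Suppose that $W$ is cyclic. Then $W=\{v,x\}$, and $x$ has an edge outside the triangle $yvx$. If such an edge goes to $B$, it gives a second root or a second cycle. Otherwise $\sigma(x)\ge1$. In both cases $\Delta\ge5$.

So $W$ is acyclic, and $K$ is degenerate with $g(K)=3$. In particular, $K$ has only one root and $v\in X$. If $x\in X$, then $yv$ and $yx$ are the two edges from $K$ to $X$. This is not a degenerate component, because $vx$ lies in no triangle of $G[X]$. So $x$ is fixed and $\sigma(x)=0$. It is not an apex, as that would give a cycle or a second root. Hence $x$ is a big node with no neighbor in $A$, and $K$ has a third edge to $X$. This is a contradiction.
\end{proof}

The next lemma is the main reduction. Let $yvx$ be a triangle in which $y$ is ordinary, $v$ is a 3-vertex, and $x$ is a 4-vertex or a node. By Lemma \ref{tri}(2), $x$ is big. Let $G^-$ be $G-\{v,x\}$ if $x$ is ordinary. If $x$ is a node, let $G^-$ be $G-v$ with the edge $yx$ deleted.

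\begin{lemma}\label{reduce}
In $G^-$ there is an obstruction $C$ for $R=A=\{y\}$. It has one of the following forms.
\begin{enumerate}[(a)]
\item $C$ consists of an anchored neighbor of $y$ and its node.
\item $C$ contains four ordinary vertices, each adjacent to a node, that form two triangles with $y$.
\item $C$ is acyclic and has at least two active components. Each of them is degenerate and has gain 1.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G^-$ has a good partition in which $y\in A$ and all neighbors of $y$ are in $B$. If $x$ is ordinary and both of its edges outside the triangle go to $B$, put $x$ in $A$ and $v$ in $B$. Otherwise let $x$ be in $B$, and put $v$ in the class that does not contain its third neighbor. This is a good partition of $G$. So the obstruction $C$ exists.

The potential of $G^-[C\cup\{y\}]$ is $6-\Delta$, and we claim that it is at least 4. If $x\notin C$, this is Lemma \ref{port}. If $x\in C$, then restoring the edge $yx$ gives $3-\Delta=\rho(C\cup\{y\})\ge1$. So $\Delta=2$.

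If $C$ is acyclic, then Lemmas \ref{basic}, \ref{obs}(2) and \ref{single} give (c). Otherwise $J$ is a cycle without roots, and $g(J)\le2$. No node of $J$ is adjacent to $y$, since it would have $\sigma>2$. An ordinary vertex of $J$ either forms a triangle with $y$ and a neighbor on $J$, and has $\sigma=\frac12$, or it has $\sigma=2$. Since $G$ has no diamond and $G[O]$ has no 4-cycle, we get (a) or (b).
\end{proof}

\begin{lemma}\label{site}
There is no triangle $yvx$ in which $y$ is a bowtie vertex, $v$ is a 3-vertex, and $x$ is a bowtie vertex or a node.
\end{lemma}

\begin{proof}
Suppose that there is one. As $y$ has only one other port, Lemma \ref{reduce}(a) holds. So $y$ has a neighbor $p$ anchored by a node $a$. By Lemma \ref{anchor}, $d(a)=2$, $d(p)=4$, and the second triangle at $y$ is $ypq$, where $q$ is a bowtie vertex. By the same lemma, $q$ is not anchored, because $p$ is not a bowtie vertex.

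If $x$ is ordinary, define $p',a',q'$ for $x$ in the same way. If $x$ is a node, ignore the primed vertices below. Since $G[O]$ has no 4-cycle, the vertices $p,q,p',q'$ are distinct, and $q$ is adjacent to neither $p'$ nor $q'$.

Let $R=\{y,p,a,x,p',a'\}$, $A=\{p,p'\}$ and $B=R\setminus A$. Then $\rho(R)\le4$. Suppose that $V\setminus(R\cup\{v\})$ is extendable. If the third neighbor of $v$ is in $B$, put $v$ in $A$. Otherwise move $y$ to $A$ and put $v$ in $B$. This is a good partition of $G$. So there is an obstruction $C$ with $v\notin C$.

The only active component of $C$ contains the root $\{x,y\}$. If $C$ is acyclic, then Lemma \ref{single} gives $\Delta\ge4$ and $\rho(R\cup C)\le0$, a contradiction. So $C$ is cyclic. The only ordinary vertices that can be fixed are $q$ and $q'$. Hence either $x$ is a node adjacent to $q$ and $C=\{q\}$, or $C=\{q,q',b\}$ for a node $b$ adjacent to both $q$ and $q'$. In the first case put $b=x$.

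The second triangle at $q$ is $qbs$, with $s\notin R\cup C$. Now $\rho(R\cup C)\le2$, and $G[R\cup C]$ has a good partition whose first class is $\{p,y,p'\}$. The edges $vx$, $sq$ and $sb$ contradict Lemma \ref{gap}(2).
\end{proof}

\subsection{Discharging in $G$}

Give each vertex $v$ the initial charge $ch(v)$, and each triangle the initial charge 0. Since $G$ has no diamond, the total charge is $\rho(G)\ge-1$. Move the charge by two rules.

\begin{enumerate}[$R1.$]
\item Each 3-vertex that lies in a triangle sends 1 to this triangle.
\item Each triangle sends 1 to each of its big vertices that is not a bowtie vertex.
\end{enumerate}

Let $ch^*$ denote the final charge. We call a triangle \emph{negative} if its final charge is negative.

\begin{claim}\label{nonpos}
All final charges are at most 0. Every ordinary vertex has at most three ports, and at most one triangle is negative. Any other triangle consists of three bowtie vertices, or of a 3-vertex, a bowtie vertex and an ordinary vertex with three ports.
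\end{claim}

\begin{proof}
An ordinary vertex with two ports is a bowtie vertex or a 3-vertex in a triangle, and its final charge is 0. Any other ordinary vertex has $ch^*(v)=6-2\pi(v)\le0$. A node of degree 2 has final charge 0, and a big node has $ch^*(v)=2-\pi(v)\le0$.

By Lemmas \ref{tri} and \ref{site}, every triangle has final charge at most 0, and a triangle with final charge 0 has no node. The claim follows because the total is at least $-1$.
\end{proof}

\begin{claim}\label{no3}
No triangle contains a 3-vertex.
\end{claim}

\begin{proof}
Call a triangle $yvx$ \emph{eligible} if $y$ is ordinary with three ports, $v$ is a 3-vertex, and $x$ is a 4-vertex or a node. Suppose that some triangle contains a 3-vertex. If it is not eligible, then it is negative and contains an ordinary vertex of degree at least 5. A second triangle at that vertex is then eligible, by Claim \ref{nonpos}.

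Call an eligible triangle \emph{preferred} if $x$ is a node, or a bowtie vertex adjacent to a node. In that case $x$ lies in a triangle with a node, and this triangle is negative. Choose an eligible triangle $yvx$, preferred if possible, and take $C$ from Lemma \ref{reduce}. If $x$ is a node, then it has final charge 0 and lies in no other triangle. So it has degree 1 in $G^-$, and $x\notin C$.

Form (a) contradicts Lemma \ref{anchor}, since $y$ is not a bowtie vertex. In form (b), each of the two triangles is negative or has a bowtie vertex adjacent to a node. This produces two distinct negative triangles. So $C$ has form (c). Put $R=C\cup\{y\}$ and $W=V\setminus R$. Then $\rho(R)\le4$ and $v,x\in W$.

The difference $\rho(G)-\rho(R)$ is the sum of $ch$ over $W$, minus the decrease of $ch$ on $R$ when $W$ is added. We distribute it as follows.
\begin{itemize}
\item Each vertex of $W$ contributes its final charge, and so does each triangle contained in $W$.
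\item An edge between $R$ and $W$ that is in no triangle contributes $-2$ if its end in $R$ is ordinary, and $-1$ otherwise.
\item A triangle that meets both $R$ and $W$ contributes its net receipt from its vertices in $W$, which is at most 1. In addition it contributes $-3$ if it has exactly one vertex in $R$ and this vertex is ordinary, and $-2$ otherwise.
\end{itemize}
All contributions are at most 0. Two kinds of ports contribute at most $-2$, and we call them \emph{costly}. The first is a port inside $W$ at an ordinary vertex of $R$. The second is a triangle with exactly one vertex in $W$, when that vertex is not a 3-vertex. The triangle $yvx$ is costly. We find one more costly port for each active component $K$, using Lemma \ref{obs}(4).

Let $K$ have type I. Then $K=\{f,a\}$, and in $G[R]$ the vertex $f$ has only the edge $fy$ and a triangle $fau$. This triangle is the negative one, and it does not contain $x$. So no preferred triangle exists. In particular, $f$ is not a 3-vertex of $G$. Either $f$ has a port inside $W$, or $f$ is a bowtie vertex whose second triangle is $yfs$ with $s\in W$. In the latter case $s$ is not a 3-vertex, since otherwise $ysf$ would be preferred. Either way, $f$ has a costly port.

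Let $K$ have type II. Its two ordinary vertices form a triangle with $y$ and have degree 3 in $G[R]$. By Lemma \ref{tri}(1), one of them, say $f$, is big in $G$. Let $fh$ be its third edge in $G[R]$. If $f$ has no costly port, then it is a bowtie vertex in a triangle $fhs$, where $s\in W$ is a 3-vertex. By Lemma \ref{site}, $h$ is ordinary and has three ports. Thus $h$ is a neighbor of the node of $K$ in the pendant diamond of $G^*$, and it has degree 3 in $G[R]$. So the third port at $h$ lies inside $W$ and is costly.

The ports found for different components are distinct from each other and from $yvx$. Therefore $\rho(G)\le4-3\cdot2=-2$, a contradiction.
\end{proof}

By Claims \ref{nonpos} and \ref{no3}, every triangle but at most one consists of three bowtie vertices. If $G$ has a bowtie vertex, then the triangles of this kind form a web, because the negative triangle contains at most two bowtie vertices. This is impossible, as $G[O]\in\mathcal G$.

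So $G$ has no bowtie vertex. Any triangle would now have final charge at most $-2$. Hence $G$ has no triangle, and by Claim \ref{nonpos} every ordinary vertex is a 3-vertex.

Let $w$ be an ordinary vertex, and take a good partition $(A,B)$ of $G-w$. As long as some neighbor of $w$ in $A$ has a neighbor in $A$, move that neighbor of $w$ to $B$. It has at most one edge to $B$, so the partition stays good. Then put $w$ in $A$ if at least two of its edges go to $B$, and in $B$ otherwise. This is a good partition of $G$, and the contradiction proves Theorem \ref{network}. \qed

\end{document}
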